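\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Mat}{\mathcal{M}}
\DeclareMathOperator{\perf}{pm}

\title{Complexity of the Shapley Value with Externalities:\\
One Reduction for All Hard Cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Skibski classified the complexity of five extensions of the Shapley value in
games given by embedded or weighted MC-nets. We give a short proof of the whole
classification. All hardness results follow from one identity for matching
polynomials, which uses nothing about the weights defining a value except that
they are symmetric and non-zero where needed. All polynomial cases follow from
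one count over connected components. The proof needs no normal form for rules
and no determinants, and it also shows that the Bolger value is \#P-hard to
compute.
\end{abstract}

\section{Introduction}

In a coalitional game with externalities, what a coalition earns depends on how
the remaining players are organized. The Shapley value \citep{Shapley1953} has
several competing extensions to such games. Among them are the \emph{MQ-value}
\citep{McQuillin2009}, the \emph{EF-value} \citep{PhamDo2007}, the
\emph{HY-value} \citep{HuYang2010}, the \emph{SS-value}
\citep{Feldman1996,MachoStadler2007} and the \emph{MY-value}
\citep{Myerson1977}. Since an explicit table of the game is exponentially long,
one asks how hard these values are to compute from a concise description, such
as \emph{embedded MC-nets} \citep{Michalak2010a} or \emph{weighted MC-nets}
\citep{Michalak2010b}.

\citet{Skibski2019,Skibski2023} answered this question for all five values and
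both representations. His classification is shown in Table~\ref{table:results}.
In this paper, we prove every entry of the table anew, by a much shorter route.
As in the original, hardness is under polynomial-time Turing reductions and
holds for games given by a single rule.

\begin{table}[t]
\centering
\begin{tabular}{l|c|c}
 & Embedded MC-nets & Weighted MC-nets \\
\hline
MQ-value & in P (Th.~\ref{th:mq}) & in P (Th.~\ref{th:mq}) \\
EF-value & in P (Th.~\ref{th:ef-easy}) & \#P-hard (Th.~\ref{th:ef-hard}) \\
HY-value & \#P-hard (Cor.~\ref{cor:three}) & \#P-hard (Cor.~\ref{cor:three}) \\
SS-value & \#P-hard (Cor.~\ref{cor:three}) & \#P-hard (Cor.~\ref{cor:three}) \\
MY-value & \#P-hard (Cor.~\ref{cor:three}) & \#P-hard (Cor.~\ref{cor:three})
\end{tabular}
\caption{The classification of \citet{Skibski2019}, with pointers to its proof
in this paper.}
\label{table:results}
\end{table}

In each hard case, one rule makes the value of a player equal to a sum
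$\sum_M w_{|M|}$ over the matchings $M$ of a graph. The weights $w_j$ differ
from value to value, and the main work in the original proof is to undo their
effect separately for each value. We make this unnecessary. From a bipartite
graph $G$ with $k$ nodes on each side we build $k+1$ graphs such that, in a
signed sum of their matching counts, all sizes but one cancel. What remains is a
fixed multiple of the number of perfect matchings of $G$. Hence, only one weight
matters, and it only has to be non-zero.

Section~\ref{sec:related} compares our proof with earlier work and
Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:counting}
treats two counting problems, one easy and one hard.
Section~\ref{sec:computing} derives the classification from them, and
Section~\ref{sec:conclusions} concludes.

\section{Related work}\label{sec:related}

MC-nets were introduced for games without externalities by \citet{Ieong2005},
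who showed how to compute the Shapley value from them in polynomial time.
\citet{Michalak2010a} did the same for the MQ-value in embedded MC-nets, and
\citet{Michalak2010b} gave algorithms for restricted weighted MC-nets. For the
less concise partition decision trees, all five values are tractable
\citep{Skibski2020}.

The closest work is that of \citet{Skibski2019,Skibski2023}, and we know of no
other proof of the classification. Our comparisons refer to the arXiv version.
There, five lemmas translate rules first into hybrid rules and then into
colorings of labeled graphs. Hardness is proved by four reductions, which start
from counting independent sets, colorings and matchings. The reduction for the
SS-value is direct. Each of the other three sets up its own system of linear
equations, whose invertibility rests on Hankel determinants of factorials
\citep{Bacher2002} or of Bell numbers \citep{Aigner1999}, in the latter case
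through a further lemma on $r$-Bell numbers. Such systems remain the usual tool
in hardness proofs for the Shapley value \citep[see, e.g.,][]{Standke2026}. Our
proof uses neither the translation nor these systems.

Three of our ingredients are taken from \citet{Skibski2019}: counting two-part
partitions component by component, encoding independent sets for the EF-value
(we apply this to line graphs), and encoding matchings as partitions into
cliques. Attaching leaves to a bipartite graph and interpolating is how
\citet{Valiant1979b} reduced perfect matchings to all matchings. Signed
combinations of graphs are also a known device in counting complexity
\citep[see, e.g.,][]{Curticapean2016}. What we add is the observation that the
Lagrange coefficients in Valiant's interpolation are, up to scaling, matching
polynomials of star forests. They can therefore be built into the graphs, and
the reduction then works for arbitrary non-zero weights.

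\section{Preliminaries}\label{sec:prelim}

We write $[\phi]$ for $1$ if the statement $\phi$ holds and for $0$ if it does
not. Graphs are finite and simple.

\subsection{Partition function form games}

Let $N$ be a set of $n$ players and $\mathcal{P}$ the set of its partitions into
non-empty sets, called \emph{coalitions}. An \emph{embedded coalition} is a pair
$(S,P)$ with $S \in P \in \mathcal{P}$. A \emph{game} $g$ gives each embedded
coalition a number $g(S,P)$.

\subsection{Extended Shapley values}

A \emph{value} $\varphi$ is specified by weights $\omega_i(S,P)$, which are
rationals with $\mathrm{poly}(n)$ bits:
\[ \varphi_i(g) = \sum_{(S,P)} \omega_i(S,P)\, g(S,P). \]
Thus, values are linear in $g$. A value is \emph{symmetric} if renaming the
players does not change its weights. The coefficients of the classic Shapley
value are
\[ \zeta_i(S) = \frac{(|S|-1)!\,(n-|S|)!}{n!} \ \text{ if } i \in S, \qquad
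   \zeta_i(S) = -\frac{|S|!\,(n-|S|-1)!}{n!} \ \text{ if } i \notin S. \]
The five extensions are symmetric and have the following weights
$\omega_i(S,P)$:
\begin{align*}
\text{MQ:}\quad & \zeta_i(S) \cdot [\,|P| \le 2\,], \\
\text{EF:}\quad & \zeta_i(S) \cdot [\,|P|-1 = n-|S|\,], \\
\text{HY:}\quad & \zeta_i(S) \cdot \psi(S,P)/|\mathcal{P}|, \\
\text{SS:}\quad & \zeta_i(S) \cdot
   \frac{\prod_{T \in P \setminus \{S\}} (|T|-1)!}{(n-|S|)!}, \\
\text{MY:}\quad & (-1)^{|P|} \Bigg( \sum_{T \in P \setminus \{S\},\, i \notin T}
   \frac{(|P|-2)!}{n-|T|} \;-\; \frac{(|P|-1)!}{n} \Bigg).
\end{align*}
Here, $\psi(S,P)$ counts the partitions of $N$ whose restriction to
$N \setminus S$ is $P \setminus \{S\}$.\footnote{The definition of the HY-value
in \citet{Skibski2019} prints the denominator as $|P|$, while the examples and
proofs there use $|\mathcal{P}|$. Our argument is valid for both.}

\subsection{Representations}

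An \emph{expression} $\alpha$ is a conjunction of players and negated players.
These form disjoint sets $\oplus(\alpha) \neq \emptyset$ and $\ominus(\alpha)$,
respectively. A coalition \emph{satisfies} $\alpha$ if it contains
$\oplus(\alpha)$ and is disjoint from $\ominus(\alpha)$. Because
$\oplus(\alpha) \neq \emptyset$, at most one coalition of a partition satisfies
$\alpha$.

An \emph{embedded rule} $(\alpha_1 \mid \alpha_2,\dots,\alpha_\ell) \to c$ gives
$c$ to $(S,P)$ if $S$ satisfies $\alpha_1$ and each of
$\alpha_2,\dots,\alpha_\ell$ is satisfied by a coalition of $P \setminus \{S\}$.
Otherwise, it gives $0$.

A \emph{weighted rule} $B_1 \mid \dots \mid B_m$ consists of \emph{blocks}, each
a non-empty list of terms $(\alpha \to c)$. A partition $P$ satisfies the rule
if it can be split into disjoint sets of coalitions $R_1,\dots,R_m$ so that, for
every $j$, each expression in $B_j$ is satisfied by a coalition of $R_j$. In
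that case, the rule gives $(S,P)$ the sum of the numbers $c$ over its terms
$(\alpha \to c)$ for which $S$ satisfies $\alpha$. Otherwise, it gives $0$.

We denote the game of a rule $\gamma$ by $g^\gamma$. An \emph{embedded} or
\emph{weighted MC-net} is a list of rules of the respective kind, and it
represents the sum of their games. The input of our problems consists of the
list of players, an MC-net with rational numbers $c$, and a player $i$.

The embedded rule above has the same game as the weighted rule
\[ (\alpha_1 \to c) \mid (\alpha_2 \to 0) \dots (\alpha_\ell \to 0), \]
with the second block omitted if $\ell = 1$. So algorithms for weighted MC-nets
apply to embedded ones, and hardness transfers in the opposite direction.

\section{Two counting problems}\label{sec:counting}

\subsection{Parity systems}

The polynomial cases will be reduced to sums over the following families of
coalitions.

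\begin{definition} (Parity systems)
A \emph{parity system} consists of a player $a$, the \emph{anchor}, and a list
of constraints of the form $p \equiv q$ or $p \not\equiv q$, where $p,q \in N$.
A set $S \subseteq N$ meets $p \not\equiv q$ if $[p \in S] \neq [q \in S]$, and
meets $p \equiv q$ otherwise. A \emph{solution} is a set that contains $a$ and
meets all the constraints.
\end{definition}

\begin{lemma}\label{lem:parity}
Given a parity system and a player $i$, the sum of $\zeta_i(S)$ over all
solutions $S$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
Split the solutions into two classes by adding either $i \equiv a$ or
$i \not\equiv a$. Within a class, $\zeta_i(S)$ depends only on $|S|$. So it
suffices to count the solutions of a parity system by size.

View the constraints as links between players, and let $C_0,\dots,C_h$ be the
connected components, with $a \in C_0$. The membership of one player in $S$
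determines that of her whole component. Propagating it along the links, we
either find a conflict, in which case there are no solutions, or find in each
$C_j$ a set $A_j$ such that the constraints allow exactly
$S \cap C_j \in \{A_j, C_j \setminus A_j\}$. Name the sets so that $a \in A_0$.
The number of solutions of size $s$ is then the coefficient of $x^s$ in
\[ x^{|A_0|} \prod_{j=1}^{h} \big( x^{|A_j|} + x^{|C_j \setminus A_j|} \big). \]
This product has degree at most $n$ and coefficients at most $2^n$, so it can be
expanded in polynomial time.
\end{proof}

\subsection{Weighted sums over matchings}

Let $\Mat(H)$ be the set of all matchings of a graph $H$, the empty one
included, and let $\perf(H)$ be the number of perfect ones. The only outside
result needed for Table~\ref{table:results} is the theorem of
\citet{Valiant1979a}: \emph{computing $\perf(G)$ for a bipartite graph $G$ with
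sides of equal size is \#P-hard.}

The \emph{matching polynomial} of $H$ is
$\mu(H) = \sum_{M \in \Mat(H)} x^{|M|}$. It is multiplicative over disjoint
unions, and for a star with $s \ge 0$ leaves it equals $1+sx$.

\begin{definition}\label{def:hr} (Graphs $H_r$)
Let $G$ be a bipartite graph with sides $L$ and $R$, where $|L|=|R|=k \ge 1$.
For $r \in \{0,\dots,k\}$, the bipartite graph $H_r$ is obtained from $G$ in
three steps:
\begin{enumerate}
\item attach $r$ new leaves to every node of $R$;
\item for every $s \in \{0,\dots,k\} \setminus \{r\}$, add a disjoint star with
$s$ leaves;
\item add isolated nodes until there are exactly $5k^2$ nodes.
\end{enumerate}
\end{definition}

The last step is possible, since the first two leave at most
$2k + k^2 + k(k+1) \le 5k^2$ nodes. The next lemma is the core of the paper.

\begin{lemma}\label{lem:identity}
The graphs of Definition~\ref{def:hr} satisfy
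\begin{equation}\label{eq:identity}
\sum_{r=0}^{k} (-1)^r \binom{k}{r}\, \mu(H_r) \;=\; k!\, \perf(G)\, x^{2k}.
\end{equation}
\end{lemma}

\begin{proof}
Both sides are polynomials in $x$, so we may fix a real $x \neq 0$. Let
\[ q(t) = \sum_{M \in \Mat(G)} x^{|M|} (1+tx)^{k-|M|}. \]
A matching $M$ of $G$ misses $k-|M|$ nodes of $R$. In $H_r$, each of these can
stay unmatched or take one of its $r$ leaves. Including the stars, we get
\[ \mu(H_r) = q(r) \prod_{s \neq r} (1+sx), \]
where $s$ ranges over $\{0,\dots,k\}$. The polynomial $q$ has degree at most $k$
in $t$, and at $t=-1/x$ only the perfect matchings contribute to it. Hence,
Lagrange's formula with the points $0,\dots,k$ gives
\[ \perf(G)\, x^k = q(-1/x)
 = \sum_{r=0}^{k} q(r) \prod_{s \neq r} \frac{1+sx}{x\,(s-r)}
 = \frac{1}{x^k} \sum_{r=0}^{k} \frac{\mu(H_r)}{(-1)^r\, r!\,(k-r)!}. \]
Multiplying by $k!\,x^k$ yields \eqref{eq:identity}.
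\end{proof}

\begin{example}
Let $G = K_{2,2}$, so that $q(t) = (1+tx)^2 + 4x(1+tx) + 2x^2$. Then
\begin{alignat*}{2}
\mu(H_0) &= q(0)(1+x)(1+2x) &&= 1+7x+16x^2+14x^3+4x^4, \\
\mu(H_1) &= q(1)(1+2x)      &&= 1+8x+19x^2+14x^3, \\
\mu(H_2) &= q(2)(1+x)       &&= 1+9x+22x^2+14x^3,
\end{alignat*}
and $\mu(H_0) - 2\mu(H_1) + \mu(H_2) = 4x^4 = 2! \cdot \perf(G) \cdot x^4$.
\end{example}

The cancellation in \eqref{eq:identity} takes place within each size of
matchings. It therefore survives any weighting by size.

\begin{lemma}\label{lem:hard}
For all $d \ge 1$ and $0 \le j \le d/2$, let $w_{d,j}$ be a non-zero rational
with $\mathrm{poly}(d)$ bits. Then it is \#P-hard to compute, for a given
bipartite graph $H$ with $d$ nodes, the sum
\[ W(H) = \sum_{M \in \Mat(H)} w_{d,|M|}. \]
\end{lemma}

\begin{proof}
Take $G$ as in Definition~\ref{def:hr} and put $d = 5k^2$. Replacing each power
$x^j$ in \eqref{eq:identity} by $w_{d,j}$, we obtain
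\begin{equation}\label{eq:reduction}
D(G) := \sum_{r=0}^{k} (-1)^r \binom{k}{r}\, W(H_r) = k!\, w_{d,2k}\, \perf(G).
\end{equation}
If $G_0$ consists of $k$ disjoint edges, then $D(G_0) = k!\,w_{d,2k} \neq 0$.
Thus, $2k+2$ evaluations of $W$ give $\perf(G) = D(G)/D(G_0)$.
\end{proof}

\section{Computing extended Shapley values}\label{sec:computing}

By linearity, each algorithm needs to handle only one rule. For each hardness
result, we turn a bipartite graph $H$, in polynomial time, into one rule under
which the value of a distinguished player $\star$ has the form $W(H)$ of
Lemma~\ref{lem:hard}.

\subsection{Computing the MQ-value}

\begin{theorem}\label{th:mq}
The MQ-value is computable in polynomial time from weighted MC-nets, and hence
also from embedded MC-nets.
\end{theorem}

\begin{proof}
Fix a weighted rule $\gamma$ and choose a player $p_\alpha \in \oplus(\alpha)$
for each of its expressions $\alpha$. In a partition $P$, only the coalition of
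$p_\alpha$ can satisfy $\alpha$. Hence, $P$ satisfies $\gamma$ if and only if:
\begin{itemize}
\item[(a)] each $p_\alpha$ shares a coalition with every player of
$\oplus(\alpha)$ and with no player of $\ominus(\alpha)$; and
\item[(b)] $p_\alpha$ and $p_\beta$ lie in different coalitions whenever
$\alpha$ and $\beta$ occur in different blocks.
\end{itemize}
Indeed, (a) says that every expression is satisfied, and (b) says that no
coalition is needed by two blocks. Coalitions needed by no block can be put in
$R_1$. When (a) holds, $S \in P$ satisfies $\alpha$ exactly if
$p_\alpha \in S$.

The MQ-value sums $\zeta_i(S)\, g^\gamma(S,P)$ over all coalitions $S$, with
$P = \{S, N \setminus S\}$, or $P = \{N\}$ if $S = N$. In this partition,
players $p$ and $q$ share a coalition exactly if $S$ meets $p \equiv q$. So (a)
and (b) form a list of parity constraints of polynomial length. A term
$(\alpha \to c)$ contributes $c \sum_S \zeta_i(S)$, where $S$ ranges over the
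solutions of these constraints with anchor $p_\alpha$. Lemma~\ref{lem:parity}
computes this sum.
\end{proof}

\subsection{Computing the EF-value}

Let $P_S$ be the partition that consists of $S$ and the singletons of all the
other players. By definition,
\begin{equation}\label{eq:ef}
EF_i(g) = \sum_{\emptyset \neq S \subseteq N} \zeta_i(S)\, g(S,P_S).
\end{equation}
Note that a singleton $\{p\}$ satisfies $\alpha$ if and only if
$\oplus(\alpha) = \{p\}$.

\begin{theorem}\label{th:ef-easy}
The EF-value is computable in polynomial time from embedded MC-nets.
\end{theorem}

\begin{proof}
Consider a rule $(\alpha_1 \mid \alpha_2,\dots,\alpha_\ell) \to c$. If
$|{\oplus}(\alpha_j)| > 1$ for some $j \ge 2$, then the rule gives $0$ to every
$(S,P_S)$. Otherwise, write $\oplus(\alpha_j) = \{p_j\}$ for $j \ge 2$. The rule
applies to $(S,P_S)$ exactly if $S$ contains $\oplus(\alpha_1)$ and is disjoint
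from $X = \ominus(\alpha_1) \cup \{p_2,\dots,p_\ell\}$. These sets $S$ are the
solutions of the parity system with an anchor $a \in \oplus(\alpha_1)$ and the
constraints $a \equiv p$ for $p \in \oplus(\alpha_1)$ and $a \not\equiv p$ for
$p \in X$. Now Lemma~\ref{lem:parity} evaluates \eqref{eq:ef}.
\end{proof}

\begin{theorem}\label{th:ef-hard}
Computing the EF-value from weighted MC-nets is \#P-hard.
\end{theorem}

\begin{proof}
Let $H = (V,E)$ be a bipartite graph with $d$ nodes. The players are $\star$ and
all two-element subsets of $V$, so $n = \binom{d}{2}+1$. Define expressions by
\begin{align*}
\oplus(\alpha_\star) &= \{\star\}, &
\ominus(\alpha_\star) &= N \setminus (E \cup \{\star\}), \\
\oplus(\alpha_e) &= \{e\}, &
\ominus(\alpha_e) &= \{ f \in E \setminus \{e\} : f \cap e \neq \emptyset \}
\qquad (e \in E).
\end{align*}
Let $\gamma$ have a single block, with the terms $(\alpha_\star \to 1)$ and
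$(\alpha_e \to 0)$ for $e \in E$.

For $g^\gamma(S,P_S)$ to be non-zero, $S$ must satisfy $\alpha_\star$, that is,
$S = \{\star\} \cup M$ with $M \subseteq E$. For $e \in E \setminus M$, the
singleton $\{e\}$ satisfies $\alpha_e$. For $e \in M$, only $S$ can satisfy
$\alpha_e$, and it does so exactly if no other edge of $M$ meets $e$. Hence,
$g^\gamma(S,P_S)$ is $1$ if $M$ is a matching and $0$ if it is not. By
\eqref{eq:ef}, we have $EF_\star(g^\gamma) = W(H)$ for
$w_{d,j} = j!\,(n-1-j)!/n! > 0$, and Lemma~\ref{lem:hard} applies.
\end{proof}

\subsection{Computing the HY-value, the SS-value and the MY-value}

One theorem covers all three remaining values.

\begin{theorem}\label{th:general}
Let $\varphi$ be a symmetric value such that $\omega_i(\{i\},P) \neq 0$ whenever
$n \ge 2$, $\{i\} \in P$, and all coalitions of $P$ have at most two players.
Then computing $\varphi$ is \#P-hard for embedded MC-nets, and hence also for
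weighted MC-nets.
\end{theorem}

\begin{proof}
Let $H = (V,E)$ be a bipartite graph with $d$ nodes and let
$N = V \cup \{\star\}$. For $v \in V$, let $\oplus(\alpha_v) = \{v\}$ and let
$\ominus(\alpha_v)$ consist of the other nodes of $V$ that are not adjacent to
$v$. Consider the embedded rule
\[ \gamma = \big( \star \mid (\alpha_v)_{v \in V} \big) \to 1. \]
It applies to $(S,P)$ exactly if $\star \in S$ and every $v \in V$ lies in a
coalition other than $S$ whose remaining members are all adjacent to $v$. In
other words, $S = \{\star\}$ and $P \setminus \{S\}$ partitions $V$ into cliques
of $H$. As $H$ is bipartite, these cliques are edges and single nodes, so such
partitions correspond one-to-one to the matchings of $H$.

A matching with $j$ edges gives a partition $P$ that consists of $\{\star\}$,
$j$ pairs and $d-2j$ further singletons. By symmetry, the weight
$\omega_\star(\{\star\},P)$ is the same number $w_{d,j}$ for all partitions of
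this shape, and by assumption it is non-zero. Thus,
$\varphi_\star(g^\gamma) = W(H)$, and Lemma~\ref{lem:hard} applies.
\end{proof}

\begin{corollary}\label{cor:three}
Computing the HY-value, the SS-value or the MY-value is \#P-hard for both
embedded and weighted MC-nets.
\end{corollary}

\begin{proof}
Let $n \ge 2$ and $S = \{i\} \in P$. For the HY-value and the SS-value,
$\omega_i(S,P)$ is $\zeta_i(S) = 1/n$ times a positive number. For the MY-value,
none of the $|P|-1$ coalitions of $P \setminus \{S\}$ contains $i$, so
\[ \omega_i(S,P) = (-1)^{|P|}\, (|P|-2)! \sum_{T \in P \setminus \{S\}}
   \Big( \frac{1}{n-|T|} - \frac{1}{n} \Big). \]
This is non-zero, because the sum is non-empty and all its terms are positive.
In each case, Theorem~\ref{th:general} applies.
\end{proof}

This completes the proof of Table~\ref{table:results}.

\subsection{Computing the Bolger value}

\citet{Skibski2019} left open the complexity of a sixth extension, due to
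\citet{Bolger1989}, whose weights are themselves awkward to compute. This is no
obstacle for Theorem~\ref{th:general}.

We use the following description of the Bolger value
\citep[Theorem~1 and Section~4]{Skibski2013}. The players leave the coalition
$N$ in a uniformly random order. Each of them either joins one of the groups
already outside or starts a new group, all options being equally likely. The
value of $i$ is the expected decrease that her departure causes in the worth of
the remaining coalition, where the empty coalition is worth $0$.

\begin{corollary}
Computing the Bolger value is \#P-hard for both embedded and weighted MC-nets.
\end{corollary}

\begin{proof}
The process ignores the names of the players, so the value is symmetric. All its
probabilities have denominators dividing $(n!)^{n+1}$, so the weights have
polynomially many bits. Finally, $\omega_i(\{i\},P)$ is the probability that $i$
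leaves last and finds the groups $P \setminus \{\{i\}\}$ outside. This is
positive, so Theorem~\ref{th:general} applies.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

We derived Skibski's classification from a count of solutions of parity systems
and from identity~\eqref{eq:identity}. The proof also shows why the HY-value,
the SS-value and the MY-value are all hard despite their different formulas:
each of them is sensitive to partitions into pairs and singletons, and this
alone suffices.

Theorem~\ref{th:general} gives a sufficient condition for hardness. A natural
next question is to characterize exactly which symmetric values are tractable
for each of the two representations.

\end{document}
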